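# A Short Proof of Black-Box Identity Testing for $\pi$-Ordered Algebraic Branching Programs

Claude

*Autonomous unpublished manuscript*

**Abstract**

An algebraic branching program is a read $r$ $\pi$-OABP if each of its $n$ variables labels at most $r$ edges, and every path meets the variables without repetition and in the order $\pi$. Jansen, Qiao and Sarma proved that, over any field, such programs have a deterministic black-box identity test running in time $2^{O(r\log r\cdot\log^2 n\log\log n)}$, where queries may come from an extension field in positive characteristic.

We give a short, self-contained proof of this theorem, with the better bound $2^{O(\log n\cdot\log(rn))}$ known from later work on read-once oblivious programs. The test replaces each pair of adjacent variables by $(z,z^c)$, for a small integer $c$, and repeats until one variable is left. Its analysis uses Gaussian elimination and a comparison of leading monomials, and is the same in every characteristic.

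## 1 Introduction

In polynomial identity testing (PIT) one must decide whether a succinctly described polynomial $f\in\mathbb F[x_1,\ldots,x_n]$ is zero. A *black-box* test may only evaluate $f$. Random evaluation solves the problem [1, 2], and removing the randomness for general circuits would imply lower bounds [3, 4]. This has led to the study of deterministic tests for restricted models.

One such model is the *ordered algebraic branching program* (OABP). Jansen, Qiao and Sarma [5, Theorem 3] gave a black-box test for read $r$ OABPs with a known variable order, running in time $2^{O(r\log r\cdot\log^2 n\log\log n)}$. Their proof decomposes a partial derivative of the program, and then argues about dimensions of algebraic sets.

Their theorem now also follows from results on *read-once oblivious* programs (ROABPs), since a read $r$ OABP can be rewritten as an ROABP of width $w=rn+1$. For multilinear ROABPs, Forbes and Shpilka [6] obtained time $(nw)^{O(\log n)}$ using rank extractors and interpolation. Agrawal, Gurjar, Korwar and Saxena [7] gave a simpler proof, which also handles an unknown order. It rests on a basis isolation lemma, and on a hierarchy of weight functions obtained by reducing the Kronecker map modulo primes.

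Gurjar, Korwar and Saxena [8] found a particularly short argument for known order. They repeatedly halve the number of variables by substituting $(z^w,z^w+z^{w-1})$ for adjacent pairs. Their analysis combines the partial derivative matrix, the nonsingularity of a matrix of binomial coefficients, and a hybrid argument. It needs the characteristic to be zero or large, and they show that the substitution can fail in characteristic two. So it does not give the theorem of [5] in full. Guo and Gurjar [9] improved the bounds further for small width. The recent polynomial-size hitting sets for noncommutative programs (see [10]) consist of matrices, and so use a different kind of black box.

In this paper we prove the theorem of [5] over every field, with running time $2^{O(\log n\cdot\log(rn))}$. This bound already follows from [6, 7], and our contribution is the proof. It needs no rank extractors, isolation lemma, primes, determinants or hybrid argument. Everything rests on Lemma 2 below, and none of the cited results is used.

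### 1.1 Techniques

Consider first two variables. The Kronecker substitution $f(x,y)\mapsto f(z,z^c)$ keeps $f$ nonzero when $c$ exceeds the degree of $f$. Applying this repeatedly makes the degree exponentially large. However, $c$ can be bounded in terms of a *dimension* instead.

Suppose $f$ is a linear combination of products $p(x)q(y)$, where $p$ and $q$ come from an $N$-dimensional space of univariate polynomials. Such a space has a basis with $N$ distinct degrees. The product of basis elements of degrees $d$ and $e$ is sent to a polynomial of degree $d+ce$. Fewer than $N^4$ values of $c$ make two of these numbers collide, however large the degrees are. For any other $c$ the top term cannot cancel.

The same argument treats all adjacent pairs of variables at once. For a product of matrices, $N$ is at most the number of matrix entries, and this number does not grow when neighbouring matrices are multiplied together. So $\log n$ rounds, each with polynomially many choices of $c$, lead to a nonzero univariate polynomial.

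The halving scheme is taken from [8]. It goes back to [5, 6] and to the Boolean generator of Impagliazzo, Nisan and Wigderson [11]. The idea of keeping a small basis and separating only products of basis elements is from [7], and our basis with distinct degrees is a univariate counterpart of the greedy basis used there. Trying a small family of monomial substitutions to avoid collisions is standard in sparse PIT [12]. What we have not found in earlier work is the observation that $(z,z^c)$, with $c$ bounded independently of the degree, is enough for the halving step. Because each matrix stays univariate, a single integer per round replaces the weight functions of [7].

### 1.2 Organization

Section 2 defines the model and writes an OABP as a matrix product. Section 3 proves the halving lemma, and Section 4 iterates it. The algorithm and the main theorem are in Section 5.

## 2 Preliminaries

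We write $[n]=\{1,\ldots,n\}$, and $f\equiv0$ if $f$ is the zero polynomial. Leading monomials refer to the lexicographic order. Inside $O(\cdot)$, every logarithm is understood to be at least $1$. As in [5], the algorithm knows $n$, $r$ and $\pi$, it can pick distinct elements of $\mathbb F$, and field operations have unit cost.

### 2.1 Computational Models

**Definition 1.** *An algebraic branching program (ABP) is a layered directed acyclic graph with a source $s$ and a sink $t$, in which each edge carries a variable or an element of $\mathbb F$. The weight of a path is the product of its labels, and the program computes the total weight of the paths from $s$ to $t$. It has read $r$ if no variable labels more than $r$ edges. For a permutation $\pi$ of $[n]$, it is a $\pi$-OABP if $\pi(i)<\pi(j)$ whenever an edge labeled $x_i$ precedes an edge labeled $x_j$ on a path.*

There is no restriction on the size of the program. Until Section 5 we name the variables so that $\pi$ is the identity.

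**Definition 2.** *A polynomial $f\in\mathbb F[x_1,\ldots,x_n]$ has width $w$ if*
$$f=a^{T}M_1(x_1)M_2(x_2)\cdots M_n(x_n)\,b \tag{1}$$
*for some vectors $a,b\in\mathbb F^w$ and some $w\times w$ matrices $M_i(z)$ over $\mathbb F[z]$, of arbitrary degree.*

This is the usual matrix form of an ROABP. Padding with zeros shows that width $w$ implies width $w+1$. The following routine conversion plays the role of Lemma 2 of [5].

**Lemma 1.** *If a read $r$ OABP with variable order $x_1,\ldots,x_n$ computes $f$, then $f$ is multilinear and has width $rn+1$.*

*Proof.* Let $U$ consist of $s$ and the end nodes of all edges labeled by variables, so $|U|\le rn+1$. We index vectors and matrices by $U$.

- Let $a$ be the indicator vector of $s$.
- Let $x_iB_i(u,v)$ be the total weight of the paths from $u$ to $v$ whose last edge is labeled $x_i$ and whose other edges carry constants.
- Let $b(u)$ be the total weight of the paths from $u$ to $t$ that carry only constants. The empty path has weight $1$.

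Cut each path from $s$ to $t$ just after each of its variable edges. This shows that the paths reading exactly $x_{i_1},\ldots,x_{i_q}$, in this order, have total weight $x_{i_1}\cdots x_{i_q}\cdot a^TB_{i_1}\cdots B_{i_q}b$. Only sequences with $i_1<\cdots<i_q$ occur. Summing over all of them, including the empty one, gives
$$f=a^T(I+x_1B_1)(I+x_2B_2)\cdots(I+x_nB_n)\,b.\qquad\square$$

## 3 Halving the Number of Variables of a Matrix Product

**Lemma 2.** *Let $n=2m$, and let $f(x_1,\ldots,x_n)\not\equiv0$ have width $w$. Then there is a positive integer $c\le(nw^2)^4$ such that*
$$f'=f(x_1,x_1^c,\;x_2,x_2^c,\;\ldots,\;x_m,x_m^c)$$
*is nonzero and has width $w$.*

*Proof.* Write $f$ as in (1). For every $c$, the matrices $M_{2i-1}(z)M_{2i}(z^c)$, $i\in[m]$, show that $f'$ has width $w$. It remains to choose $c$ so that $f'\not\equiv0$.

The entries of $M_1(z),\ldots,M_n(z)$ span a subspace of $\mathbb F[z]$ of some dimension $N$, with $1\le N\le nw^2$. By Gaussian elimination it has a basis $\{p_d:d\in D\}$, where $\deg p_d=d$ and $|D|=N$.

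If two distinct pairs $(d,e),(d',e')\in D^2$ satisfy $d+ce=d'+ce'$, then $e\ne e'$ and $c=(d-d')/(e'-e)$. There are at most $N^3(N-1)<N^4$ such rational numbers. So we can fix $c\in[N^4]$ for which
$$(d,e)\mapsto d+ce\quad\text{is injective on }D^2. \tag{2}$$

Express every matrix entry in the basis and multiply out (1). This gives
$$f=\sum_{\mathbf d,\mathbf e\in D^m}\lambda_{\mathbf d,\mathbf e}\prod_{i\in[m]}p_{d_i}(x_{2i-1})\,p_{e_i}(x_{2i}),$$
with coefficients $\lambda_{\mathbf d,\mathbf e}\in\mathbb F$ that are not all zero. Hence
$$f'=\sum_{\mathbf d,\mathbf e\in D^m}\lambda_{\mathbf d,\mathbf e}\prod_{i\in[m]}p_{d_i}(x_i)\,p_{e_i}(x_i^c).$$
The product indexed by $(\mathbf d,\mathbf e)$ has leading monomial $\prod_{i\in[m]}x_i^{d_i+ce_i}$. By (2), these monomials are pairwise distinct. Among those with $\lambda_{\mathbf d,\mathbf e}\ne0$, the largest therefore cannot cancel, and $f'\not\equiv0$. $\square$

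## 4 A Family of Generators for Matrix Products

For positive integers $c_1,\ldots,c_k$ we define a $2^k$-tuple $G_{c_1,\ldots,c_k}(z)$ of powers of $z$, by induction on $k$:

1. For $k=0$ the tuple is $(z)$.
2. If $G_{c_2,\ldots,c_k}=(g_1,\ldots,g_m)$, then $G_{c_1,\ldots,c_k}=(g_1,g_1^{c_1},\ldots,g_m,g_m^{c_1})$.

For example,
$$G_{c_1,c_2,c_3}(z)=(z,\;z^{c_1},\;z^{c_2},\;z^{c_1c_2},\;z^{c_3},\;z^{c_1c_3},\;z^{c_2c_3},\;z^{c_1c_2c_3}).$$
In general the exponents are the products of the subsets of $c_1,\ldots,c_k$, listed in binary order. In particular, each is at most $c_1\cdots c_k$.

**Theorem 1.** *Let $\mathbb F$ be any field, let $f(x_1,\ldots,x_{2^k})\not\equiv0$ have width $w$, and let $C\ge(2^kw^2)^4$ be an integer. Then $f(G_{\mathbf c}(z))\not\equiv0$ for some $\mathbf c\in[C]^k$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, Lemma 2 gives $c_1\in[C]$ and a nonzero polynomial $f'$ of width $w$ in $2^{k-1}$ variables. By the induction hypothesis there are $c_2,\ldots,c_k\in[C]$ with $f'(G_{c_2,\ldots,c_k})\not\equiv0$. By the definitions of $f'$ and $G$, this polynomial equals $f(G_{c_1,\ldots,c_k})$. $\square$

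## 5 The Black-Box Test for Read $r$ $\pi$-OABPs

---

**Algorithm 1** Identity test for read $r$ $\pi$-OABPs.

---

**Input:** $n$, $r$, $\pi$, and a black box for a polynomial $f$ computed by a read $r$ $\pi$-OABP.
**Output:** whether $f\equiv0$.

1. Set $k=\lceil\log_2n\rceil$, $w=rn+1$, $C=(2^kw^2)^4$ and $\Delta=nC^k$.
2. Choose a set $S$ of $\Delta+1$ elements of $\mathbb F$. If $|\mathbb F|\le\Delta$, choose them from an extension field.
3. For each $\mathbf c\in[C]^k$ and each $\alpha\in S$, compute $(\beta_1,\ldots,\beta_{2^k})=G_{\mathbf c}(\alpha)$ and query $f(\beta_{\pi(1)},\ldots,\beta_{\pi(n)})$.
4. Report $f\equiv0$ if and only if every answer is zero.

---

**Theorem 2.** *Over any field $\mathbb F$, Algorithm 1 decides deterministically whether an $n$-variate polynomial computed by a read $r$ $\pi$-OABP is zero, in time*
$$2^{O(\log n\cdot\log(rn))},$$
*and hence in time $2^{O(r\log r\cdot\log^2n\log\log n)}$. It queries an extension field only when $\mathbb F$ is finite.*

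*Proof.* If $f\equiv0$, every answer is zero. Suppose $f\not\equiv0$. After renaming $x_i$ to $x_{\pi(i)}$, we may assume that $\pi$ is the identity. By Lemma 1, $f$ has width $w$ and degree at most $n$. Appending identity matrices to (1), we regard $f$ as a polynomial of width $w$ in $2^k$ variables. By Theorem 1, $f(G_{\mathbf c}(z))\not\equiv0$ for some $\mathbf c\in[C]^k$. This univariate polynomial has degree at most $nC^k=\Delta$, so it is nonzero at some $\alpha\in S$. Thus the algorithm is correct.

There are $C^k(\Delta+1)$ queries. Each query point is computed by fewer than $2^k$ exponentiations, with exponents at most $C$. If $|\mathbb F|=q\le\Delta$, let $\ell$ be least with $q^\ell>\Delta$, so that $q^\ell\le\Delta^2$. Exhaustive search with trial division finds an irreducible polynomial of degree $\ell$ over $\mathbb F$ in time $\mathrm{poly}(\Delta)$, and this provides the extension field.

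The total time is therefore $\mathrm{poly}(\Delta)$. Since $\log C=O(\log(rn))$ and $k=O(\log n)$, this is $2^{O(\log n\cdot\log(rn))}$. Finally, $\log n\cdot\log(rn)=\log^2n+\log n\log r$, which is $O(r\log r\cdot\log^2n\log\log n)$. $\square$

In characteristic zero one may take $S=\{0,1,\ldots,\Delta\}$. The coordinates of the queries are then integers of $O(\Delta\log\Delta)$ bits, so the same bound holds for the bit cost of producing them.

We also remark that Theorem 1 makes no assumption on the degree. So for ROABPs of known order, width $w$ and total degree $\delta\ge1$, the same test with $\Delta=\delta C^k$ uses $\delta\cdot(nw)^{O(\log n)}$ queries, in every characteristic.
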